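\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\title[Sharp Thresholds in the Forbidden Intersection Problem]{Sharp Thresholds in the Forbidden Intersection Problem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results, valid for every $\epsilon>0$ and all large $n$. If $t\le(1-\epsilon)\frac{n}{\log_2 n}$ and no member of $F\subset S_n$ agrees with a member of $G\subset S_n$ in exactly $t-1$ places, then $|F||G|\le (n-t)!^2$. If $t\le(\frac14-\epsilon)n$ and no two members of $F\subset S_n$ agree in exactly $t-1$ places, then $|F|\le(n-t)!$. In both cases, the only extremal families are cosets of the stabilizer of $t$ points. Keller, Lifshitz and Sheinfeld obtained the two bounds for $t\le c\frac{n}{\log n}$, with a small constant $c$. Both of our ranges are asymptotically optimal: the first by a known example, and the second by a new one. In particular, Ellis' bound holds up to $t=(\frac14+o(1))n$ and then breaks down, which answers a question of Ellis and Lifshitz asymptotically.
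\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous work}

Two families of sets $F,G$ are \emph{cross $(t-1)$-intersection free} if no member of $F$ shares exactly $t-1$ elements with a member of $G$. When this holds with $G=F$, we call $F$ \emph{$(t-1)$-intersection free}. The simplest examples are the \emph{$t$-intersecting} families, in which any two members share at least $t$ elements. The Erd\H{o}s--S\'os problem asks how large a $(t-1)$-intersection free family can be. Its classical cases are covered by the theorems of Frankl and Wilson~\cite{FW}, Frankl and F\"uredi~\cite{FF85}, and Frankl and R\"odl~\cite{FR}.

\medskip\noindent\textbf{Families of permutations.}
Identifying a permutation with its graph carries these notions over to $S_n$. The natural candidate for an extremal family is a \emph{$t$-umvirate}, the set of all $(n-t)!$ permutations that take prescribed values at $t$ prescribed points. Ellis, Friedgut and Pilpel~\cite{EFP} proved that no $t$-intersecting family is larger when $n\ge n_0(t)$. After the works~\cite{EL,KZ,KLMS,Kup,Sae}, the $t$-intersection problem was solved for all $t$ and all large $n$ by Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS}. There, the $t$-umvirates remain optimal up to $t\approx n/2$.

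\medskip\noindent\textbf{Forbidding one intersection size.}
Ellis~\cite{Ell} conjectured that $(t-1)$-intersection free families also have size at most $(n-t)!$ when $n\ge n_0(t)$, and proved this for $t=2$. Ellis and Lifshitz~\cite{EL} obtained the bound for $t=O(\frac{\log n}{\log\log n})$ and asked how far it extends. Kupavskii and Zakharov~\cite{KZ} reached $t=\tilde O(n^{1/3})$. For $\epsilon n<t<(1-\epsilon)n$, Keevash and Long~\cite{KL} proved the weaker bound $(n!)^{1-\delta(\epsilon)}$. Related recent results for codes and matrices appear in~\cite{INST,KLiS}.

To our knowledge, the best result so far is that of Keller, Lifshitz and Sheinfeld~\cite{KLS}: for a small unspecified $c>0$ and all $t\le c\frac n{\log n}$, cross $(t-1)$-intersection free families satisfy $|F||G|\le(n-t)!^2$. This is also the largest range known for a single family. They observed that the cross statement is false for $t\ge(1+\epsilon)\frac n{\log_2n}$. Indeed, for even $n$, a permutation that preserves the two halves of $[n]$ never agrees with one that exchanges them, and these two families have $|F||G|=(n/2)!^4\ge4^{-n}n!^2$. For a single family, their counterexamples require $t\ge(\frac12-o(1))n$.

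\subsection{Our results}

We locate the threshold asymptotically in both problems. Our main theorem says that the cross bound holds until the above example overtakes it.

\begin{thm}\label{thm:main}
Let $\epsilon>0$, $n\ge n_0(\epsilon)$ and $1\le t\le(1-\epsilon)\frac n{\log_2n}$. If $F,G\subset S_n$ are cross $(t-1)$-intersection free, then
\[
|F||G|\le(n-t)!^2,
\]
and equality holds only if $F=G$ is a $t$-umvirate.
\end{thm}

\noindent\textbf{Stability version.}
We prove a stronger statement, which extends to linear $t$. Throughout, put $\zeta_t=1/(3^{t+1}t!)\le\frac19$.

\begin{thm}\label{thm:cross}
For every $\epsilon\in(0,1]$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $1\le t\le cn$, and let $F,G\subset S_n$ be cross $(t-1)$-intersection free. If
\[
|F||G|>\max\left\{(1-\zeta_t)(n-t)!^2,\ (4-\epsilon)^{-n}n!^2\right\},
\]
then one $t$-umvirate contains both $F$ and $G$.
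\end{thm}

Theorem~\ref{thm:main} follows, since in its range $(n-t)!^2\ge n^{-2t}n!^2\ge4^{-(1-\epsilon)n}n!^2$. Beyond the threshold, for even $n$ and $(1+\epsilon)\frac n{\log_2n}\le t=o(n)$, we see that the maximum of $|F||G|$ is $(4+o(1))^{-n}n!^2$.

\medskip\noindent\textbf{The single-family case.}
For one family we go well past the point at which the cross statement fails.

\begin{thm}\label{thm:single}
Let $\epsilon>0$, $n\ge n_0(\epsilon)$ and $1\le t\le(\frac14-\epsilon)n$. Every $(t-1)$-intersection free family $F\subset S_n$ satisfies
\[
|F|\le(n-t)!.
\]
If $|F|>(1-\zeta_t)(n-t)!$, then $F$ is contained in a $t$-umvirate.
\end{thm}

The constant $\frac14$ cannot be increased.

\begin{prop}\label{prop:example}
If $n$ is large and $\frac n4+\frac n{\log n}\le t\le\frac n2$, then $S_n$ contains a $(t-1)$-intersection free family with more than $(n-t)!$ members.
\end{prop}

It was asked in~\cite{KLS} whether such families exist for any $t\le\frac n2(1-\omega(\frac1{\log n}))$. Proposition~\ref{prop:example} shows that they do.

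\subsection{Our techniques}

The proof of Theorem~\ref{thm:cross} follows the plan of~\cite{KLS}: alternate between common restrictions and restrictions that restore globalness, finish with the spread lemma, and then count the permutations outside the umvirate. To reach the constant $4$, we replace hypercontractivity by Br\'egman's inequality, and we keep only one of the two families global at a time.

Theorem~\ref{thm:single} needs a different method. Its starting point is the idea of Keevash and Long~\cite{KL} to combine the Frankl--Wilson theorem with a representation of the forbidden distance as a sum of primes. They join the primes by dependent random choice, which loses a constant factor in the exponent. We join them by a random colouring, which loses only a factor $e^{O(n)}$. We also use the spread approximation method of~\cite{KZ} and the stability theorem for $t$-intersecting families~\cite{Kup,KKLS}.

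\subsection{Proof overview}

In Section~\ref{sec:global} we show that two families whose densities have product at least $(4-\epsilon)^{-n}$ realize every small intersection size, provided that one of them is global. Section~\ref{sec:cross} deduces Theorem~\ref{thm:cross}. The proof of Theorem~\ref{thm:single} then has three steps.
\begin{enumerate}
\item \emph{Shadows} (Section~\ref{sec:shadow}). Up to $e^{O(n)}$ choices, a member of an intersection free family is determined by some $n-t$ of its values.
\item \emph{Density bump or expansion} (Section~\ref{sec:bump}). Either the family has density $e^{-o(n)}$ in some $t$-umvirate, or it has exponentially more `neighbours' than members in every $t$-umvirate.
\item \emph{The exact result} (Section~\ref{sec:single}). The dense parts form a $t$-intersecting family, which must lie in one $t$-umvirate. By Step~(2), the members outside this umvirate exclude more permutations than they contribute.
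\end{enumerate}

\subsection{Open problems}

Our thresholds are determined only up to a factor $1+o(1)$, and we do not know the extremal families beyond them.

\begin{question}
Fix $\frac14<\alpha<\frac12$ and let $t=\lfloor\alpha n\rfloor$. By what factor can a $(t-1)$-intersection free family in $S_n$ exceed $(n-t)!$?
\end{question}

\section{Preliminaries}

\subsection{Definitions and notations}

Logarithms are natural unless a base is shown. We abbreviate `$s$-intersection free' to \emph{$s$-free}. A word $x\in[q]^k$ is identified with the set of its \emph{edges} $(i,x_i)$; the edge $(i,j)$ lies in \emph{row} $i$ and \emph{column} $j$. In particular, $S_n\subset[n]^n$. The \emph{distance} between sets $x,y$ of equal size is $|x\setminus y|$. For a family $A$ and a set $U$, write
\[
A[U]=\{x\in A:U\subset x\},\qquad A(U)=\{x\setminus U:x\in A[U]\},\qquad p_A(U)=\frac{|A(U)|}{|A|}.
\]
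A \emph{partial permutation} $P$ is a subset of a permutation. We put $\cU_P=S_n[P]$, let $R_P$ and $C_P$ be the sets of rows and columns that $P$ does \emph{not} use, and put $Z_P=R_P\times C_P$.

A \emph{sub-permutation space} is the set $\Omega(R,C)$ of bijections between two sets $R,C\subset[n]$ of equal size. Its \emph{codimension} is $n-|R|$. The density of a family in its space is denoted by $\mu$. The space of $A(U)$ is obtained from that of $A$ by deleting the rows and columns of $U$. We often use the bound $m!/(m-u)!\ge(m/e)^u$.

\subsection{Spreadness and globalness}

A nonempty family $A$ is \emph{$r$-spread} if $p_A(U)\le r^{-|U|}$ for all $U$. We need the following form of the spread lemma~\cite{ALWZ,Tao}; see~\cite[Theorem~4]{KZ}.

\begin{thm}\label{thm:spread}
There is an absolute constant $C_1$ such that for $n\ge2$ and $r\ge C_1\log n$, a uniformly random subset of the ground set contains a member of any given $r$-spread family of sets of size at most $n$ with probability greater than $\frac12$. Consequently, for any two such families $A,B$, some $x\in A$ and $y\in B$ are disjoint.
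\end{thm}

Suppose that $A\neq\emptyset$ lies in a sub-permutation space of codimension at most $n/2$, and that $U$ maximizes $r^{|U|}|A(U)|$. Then
\begin{equation}\label{eq:restrict}
A(U)\text{ is $r$-spread}\qquad\text{and}\qquad\mu(A(U))\ge\Big(\frac n{6r}\Big)^{|U|}\mu(A).
\end{equation}
For $K\ge1$, we call $A$ \emph{$K$-global} if $p_A(U)\le(K/n)^{|U|}$ whenever $|U|\le n/K$. Unlike in~\cite{KLS}, large sets $U$ are not tested. The condition weakens as $K$ grows, and it holds for every $(n/K)$-spread family.

\subsection{Other results we use}

\begin{itemize}[leftmargin=*]
\item \emph{Br\'egman's inequality}~\cite{Bre}. A bipartite graph whose row degrees are $d_i\ge1$ has at most $\prod_i(d_i!)^{1/d_i}$ perfect matchings.
\item \emph{Shearer's inequality}~\cite{CGFS}. Let $A$ have density $\rho$ in a product of finite sets. If the sets $J_1,\dots,J_M$ cover each coordinate exactly $a$ times, then the projection of $A$ to some $J_i$ has density at least $\rho^{a/M}$.
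\item \emph{McDiarmid's inequality}~\cite{McD}. Suppose that a function of $k$ independent variables changes by at most $b$ when one variable is changed. Then it deviates from its mean by $d$ or more with probability at most $2e^{-2d^2/(kb^2)}$.
\item \emph{Three almost equal primes} (see~\cite{MMS}). Every large odd $d$ is a sum of three primes, each within $d^{3/5}$ of $d/3$.
\end{itemize}

\begin{thm}[\cite{Kup,KKLS}]\label{thm:tint}
If $n$ is large and $t\le n/4$, then every $t$-intersecting family in $S_n$ of size at least $0.8(n-t)!$ is contained in a $t$-umvirate.
\end{thm}

This is a special case of~\cite[Theorem~2]{KKLS}. Let $A_r$ consist of the permutations with at least $t+r$ fixed points in $[t+2r]$, where $0\le r\le\frac{n-t}2$. That theorem places every $t$-intersecting family of size at least $(1-\frac1e+o(1))\max_r|A_r|$ inside some $\sigma A_r\tau$. For $t\le n/4$ and $r\ge1$, we have $|A_r|/(n-t)!\le\frac1{r!}(\frac{t+2r}{n-t-r})^r\le\frac12$, since the fraction in parentheses is at most $\frac12$ when $r\le n/20$ and is always at most $3$.

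\subsection{Two lemmas on neighbourhoods}

The first lemma is standard.

\begin{lem}\label{lem:growth}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $A\subset S_m$ and an integer $M\ge2$, the permutations within distance $3\lceil m/M\rceil$ of $A$ have density at least $\mu(A)^{1-1/M}$.
\item For every $\xi>0$ there is $\gamma>0$ such that, for large $m$, any two subsets of $S_m$ of density at least $e^{-\gamma m}$ are at distance at most $\xi m$.
\end{enumerate}
\end{lem}

\begin{proof}
The product of transpositions
\begin{equation}\label{eq:code}
(x_1,\dots,x_m)\longmapsto(m\ x_m)\cdots(2\ x_2)(1\ x_1)
\end{equation}
is a bijection from $[1]\times\dots\times[m]$ to $S_m$, and changing one coordinate changes the permutation in at most three places. For (a), split the coordinates into $M$ nearly equal blocks and apply Shearer's inequality to their complements. For (b), apply McDiarmid's inequality to the distance from the first set.
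\end{proof}

For a partial permutation $P$ of size $t$ and a family $E\subset S_n$, define
\begin{align*}
L_P(E)&=\{\pi\in\cU_P:|\pi\cap\sigma|=t-1\text{ for some }\sigma\in E\},\\
N_P(E)&=\{\pi\in\cU_P:|\pi\cap\sigma|\ge t+1\text{ for some }\sigma\in E\}.
\end{align*}
Part (a) of the next lemma is a variant of a count in~\cite[Section~5]{KLS}.

\begin{lem}\label{lem:loss}
Let $1\le t\le n/4$, $|P|=t$ and $E\subset S_n\setminus\cU_P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If some $\sigma\in E$ has $|\sigma\cap P|=t-r$, then $|L_P(E)|\ge\frac{(n-t)!}{3^r(r-1)!}\ge3\zeta_t(n-t)!$.
\item $|L_P(E)|\ge\frac13|N_P(E)|$.
\end{enumerate}
\end{lem}

\begin{proof}
By the formula for the number of derangements, a random bijection between two sets of size at least $2$ avoids a given partial permutation with probability at least $\frac13$.

(a) At least $n-2t$ edges of $\sigma$ lie in $Z_P$. Add $r-1$ of them to $P$, and complete the result without using further edges of $\sigma$. This yields at least
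\[
\frac13\binom{n-2t}{r-1}(n-t-r+1)!\ge\frac{(n-t)!}{3(r-1)!}\Big(\frac{n-3t}{n-t}\Big)^{r-1}\ge\frac{(n-t)!}{3^r(r-1)!}
\]
members of $L_P(E)$.

(b) Starting from $P$, reveal a uniformly random $\pi\in\cU_P$ row by row. Stop when the revealed part first shares exactly $t-1$ edges with some $\sigma\in E$. Initially it shares at most $t-1$ edges with each $\sigma\in E$. So if $\pi\in N_P(E)$, we stop with at least two rows unrevealed. Given any such stopped history, with probability at least $\frac13$ the rest of $\pi$ avoids $\sigma$, and then $\pi\in L_P(E)$.
\end{proof}

\section{Global Families Cannot Avoid a Small Intersection Size}\label{sec:global}

This section is devoted to the following proposition, which is used in the proofs of both Theorem~\ref{thm:cross} and Theorem~\ref{thm:single}.

\begin{prop}\label{prop:global}
For every $\epsilon\in(0,1]$ there is $\delta\in(0,\frac12)$ such that for every $K\ge1$ there is $c>0$ for which the following is true when $n$ is large. Let $A,B$ be families in two sub-permutation spaces of codimension at most $\delta n$. Suppose that $A$ is $K$-global and that $\mu(A)\mu(B)\ge(4-\epsilon)^{-n}$. Then for every integer $0\le s\le cn$ there are $\sigma\in A$ and $\tau\in B$ with $|\sigma\cap\tau|=s$.
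\end{prop}

\subsection{The core lemma}

\begin{lem}\label{lem:edge}
For every $\epsilon\in(0,1]$ there is $\eta\in(0,\frac1{10})$ for which the following is true when $n$ is large. If $A,B$ lie in sub-permutation spaces of codimension at most $\eta n$ and $\mu(A)\mu(B)\ge(4-\epsilon)^{-n}$, then some edge $f$ has $p_A(f)\ge\eta/n$ and $p_B(f)\ge\eta/n$.
\end{lem}

\begin{proof}
Let $H_A=\{f:p_A(f)\ge\eta/n\}$, define $H_B$ likewise, and suppose that these two graphs are disjoint. On average, a member of $A$ has at most $\eta n$ edges outside $H_A$, so at least half of the members have at most $j=\lfloor2\eta n\rfloor$ such edges. Hence there is a set $J_A$ of $j$ rows that contains all such edges for at least $|A|/(2\binom nj)$ members of $A$. These members are perfect matchings of the graph obtained from $H_A$ by making the rows of $J_A$ complete, within the space of $A$. Do the same for $B$.

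Apply Br\'egman's inequality to the two graphs. By Stirling's formula, $(d!)^{1/d}\le(d+\eta n)/e$ for $d\le n$. Thus each row contributes a factor of at most $(1+2\eta)n/e$. At least $(1-6\eta)n$ rows belong to both spaces and lie outside $J_A\cup J_B$. In such a row the two degrees sum to at most $n$, so the product of its two factors is at most $\frac14((1+2\eta)n/e)^2$. Finally, a space with $m\ge(1-\eta)n$ rows has $m!\ge(1-\eta)^n(n/e)^m$ elements. Therefore
\[
\mu(A)\mu(B)\le4\binom nj^2\Big(\frac{1+2\eta}{1-\eta}\Big)^{2n}4^{-(1-6\eta)n},
\]
which is less than $(4-\epsilon)^{-n}$ for small $\eta$ and large $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:global}}

Take $\eta$ from Lemma~\ref{lem:edge} applied with $\epsilon/2$, and put $\delta=\eta/2$. By increasing $K$, we may assume that $(K/12)^{\eta/4}\ge4$. Put $K'=K^2/\eta$, and choose $0<c\le\eta/4$ with $(\eta^2/8)^c\ge\frac{4-\epsilon}{4-\epsilon/2}$. We modify the triple $(A,B,s)$ by two operations. For each of them, the conclusion for the new triple implies the conclusion for the old one.

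\medskip\noindent\textbf{Operation I: a common restriction.}
Take an edge $f$ from Lemma~\ref{lem:edge} and pass to $(A(f),B(f),s-1)$. The product of the densities is multiplied by at least $\eta^2/4$. If $A$ is $K_1$-global for a constant $K_1$, then $p_{A(f)}(U)\le\frac n\eta(K_1/n)^{|U|+1}$ for $|U|\le n/K_1-1$, so $A(f)$ is $(K_1^2/\eta)$-global.

\medskip\noindent\textbf{Operation II: making the other family global.}
Suppose that $A$ is $K'$-global and $s\ge2K'$. Let $U$ maximize $(n/K)^{|U|}|B(U)|$. As $|U|\le n$, a member of $A$ has on average at most $K'$ edges in $U$. So there is $U_0\subset U$ with $|U_0|\le2K'$ such that
\[
A'=\{\sigma\setminus U_0:\sigma\in A,\ \sigma\cap U=U_0\}
\]
has at least $2^{-|U|-1}|A|$ members. Pass to $(B(U),A',s-|U_0|)$. By~\eqref{eq:restrict}, the new first family is $K$-global, and the product of the densities is multiplied by at least $\frac12(K/12)^{|U|}$.

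\medskip\noindent\textbf{Reducing to $s=0$.}
As long as $s\ge2K'+1$, apply Operation~I followed by Operation~II. Then apply Operation~I alone until $s=0$. Let us check that Lemma~\ref{lem:edge} and~\eqref{eq:restrict} remain applicable. At any moment, let $v$ be the total size of the sets $U$ used so far. Operation~I is used at most $cn$ times, so
\[
1\ge\mu(A)\mu(B)\ge(4-\epsilon)^{-n}(\eta^2/8)^{cn}(K/12)^v\ge(4-\epsilon/2)^{-n}(K/12)^v.
\]
This gives the required density. It also gives $v\le\eta n/4$, so the codimensions are at most $\delta n+cn+v\le\eta n$. The last phase has at most $2K'+1$ steps. Hence at the end $A$ is $K''$-global, where $K''$ depends only on $\epsilon$ and $K$.

\medskip\noindent\textbf{Finding a disjoint pair.}
Let $U$ maximize $n^{|U|/2}|B(U)|$. By~\eqref{eq:restrict} and $\mu(B)\ge4^{-n}$, the family $B(U)$ is $\sqrt n$-spread and $|U|=O(n/\log n)$. The fraction of members of $A$ that meet $U$ is at most $K''|U|/n\le\frac12$, so the other members form a $2K''$-global family $A'$. Every set $V$ of at most $n$ edges has a subset whose size lies between $|V|/(4K'')$ and $n/(2K'')$. It follows that $A'$ is $(n/(2K''))^{1/(4K'')}$-spread. By Theorem~\ref{thm:spread}, some $\sigma\in A'$ is disjoint from some $\tau'\in B(U)$. Then $\sigma$ is disjoint from $\tau'\cup U\in B$.\qed

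\section{Proof of the Main Theorem}\label{sec:cross}

We now prove Theorem~\ref{thm:cross}, and with it Theorem~\ref{thm:main}. An extremal choice of restrictions takes the place of the weighted induction in~\cite{KLS}.

Take $\delta$ from Proposition~\ref{prop:global}, and fix $K\ge4$ with $(K/e)^{\delta/2}\ge4$. Let $c\le\min\{\frac\delta2,\frac1{1000K}\}$ be small enough for that proposition to apply to $4K$-global families. For sets of edges $P,Q$ with $|P\cap Q|\le t$, put
\begin{gather*}
A_{P,Q}=\{\sigma\setminus P:\sigma\in F,\ \sigma\cap(P\cup Q)=P\},\\
B_{P,Q}=\{\tau\setminus Q:\tau\in G,\ \tau\cap(P\cup Q)=Q\},\\
\Psi(P,Q)=|A_{P,Q}||B_{P,Q}|\Big(\frac nK\Big)^{|P\triangle Q|}\Big(1-\frac{2K}n\Big)^{-3|P\cap Q|}.
\end{gather*}
Fix a pair $(P,Q)$ that maximizes $\Psi$, and write $A,B$ for its two families. Since $\Psi(\emptyset,\emptyset)=|F||G|$ and $(n-u)!\le n!(e/n)^u$, we have
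\[
(4-\epsilon)^{-n}\le\frac{\Psi(P,Q)}{n!^2}\le\mu(A)\mu(B)\Big(\frac eK\Big)^{|P\triangle Q|}.
\]
Thus $\mu(A)\mu(B)\ge(4-\epsilon)^{-n}$ and $|P\triangle Q|\le\delta n/2$. In particular, $|P|,|Q|\le\delta n$.

\medskip\noindent\textbf{Step 1: $|P\cap Q|=t$.}
Suppose that $|P\cap Q|<t$. Let $f\notin P\cup Q$ be an edge, and put $a=p_A(f)$ and $b=p_B(f)$. Adding $f$ to $P$, to $Q$, or to both does not increase $\Psi$, so
\[
a(1-b)\le\frac Kn,\qquad b(1-a)\le\frac Kn,\qquad ab\le\Big(1-\frac{2K}n\Big)^3.
\]
If $a,b\ge\frac12$, the first two inequalities give $a,b\ge1-2K/n$, contradicting the third. So one of $a,b$ is below $\frac12$, and the first two inequalities now give $a,b\le2K/n$.

Consequently, a set $U$ disjoint from $P\cup Q$ with $|U|\le n/(4K)$ is avoided by at least half of $B$. Comparing $(P,Q)$ with $(P\cup U,Q)$ gives $p_A(U)\le2(K/n)^{|U|}$. Hence $A$ is $4K$-global. By Proposition~\ref{prop:global}, some members of $A$ and $B$ share exactly $t-1-|P\cap Q|$ edges. The corresponding members of $F$ and $G$ share exactly $t-1$ edges, a contradiction.

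\medskip\noindent\textbf{Step 2: $P=Q$.}
By the choice of $c$, we have $(1-2K/n)^{-3t}\le1.01$. Also $|A|\le(n-|P|)!\le(2/n)^{|P\setminus Q|}(n-t)!$, and similarly for $B$. So
\[
\tfrac89(n-t)!^2\le|F||G|\le\Psi(P,Q)\le1.01\,(2/K)^{|P\triangle Q|}(n-t)!^2.
\]
This forces $P=Q$. It also shows that $\max\Psi\le1.01(n-t)!^2$, and that $|F(P)|$ and $|G(P)|$ are at least $0.88(n-t)!$.

\medskip\noindent\textbf{Step 3: The permutations outside $\cU_P$.}
Let $P_0\subset P$ have size $t-r$. As $B_{P_0,P}=G(P)$, the upper bound on $\Psi(P_0,P)$ gives $|A_{P_0,P}|\le2(K/n)^r(n-t)!$. Summing over $P_0$, at most $2(Kc)^r(n-t)!/r!$ members of $F$ share exactly $t-r$ edges with $P$.

Put $E=F\setminus\cU_P$ and $E'=G\setminus\cU_P$. If $E\ne\emptyset$, let $r\ge1$ be minimal such that some member of $E$ shares $t-r$ edges with $P$. By Lemma~\ref{lem:loss}(a),
\[
|E|\le\frac{4(n-t)!}{1000^r\,r!}\le\frac12|L_P(E)|.
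\]
Likewise, $|E'|\le\frac12|L_P(E')|$. Since $L_P(E)$ is disjoint from $G$ and $L_P(E')$ is disjoint from $F$,
\[
|F|+|G|\le2(n-t)!-\tfrac12|L_P(E)|-\tfrac12|L_P(E')|.
\]
If $E\cup E'\ne\emptyset$, then Lemma~\ref{lem:loss}(a) and the AM--GM inequality give $|F||G|\le(1-\frac34\zeta_t)^2(n-t)!^2\le(1-\zeta_t)(n-t)!^2$, contrary to the hypothesis. Hence $F,G\subset\cU_P$.\qed

\section{Intersection Free Families Have Large Shadows}\label{sec:shadow}

We now turn to a single family. A finite uniform family is \emph{$(a,M)$-thin} if there is an at most $M$-to-one map $\phi$ on it with $\phi(x)\subset x$ and $|x\setminus\phi(x)|\ge a$ for all $x$. Here $a$ is real, and the condition is trivial for $a\le0$. Write
\[
\cI_\ell(\cF)=\{x\cap y:x,y\in\cF,\ |x\cap y|=\ell\},
\]
so that $\cI_k(\cF)=\cF$ when $\cF$ is $k$-uniform.

\begin{prop}\label{prop:shadow}
There is an absolute constant $C_2$, and for every $0<\theta<\frac13$ there is $d_0$, with the following property. If $1\le t\le\ell\le k$ and $\cF$ is a $k$-uniform $(t-1)$-free family, then $\cI_\ell(\cF)$ is $(a,C_2^k)$-thin, where
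\[
a=a(\ell)=\min\{t,\ \theta(\ell-t)-d_0\}.
\]
\end{prop}

Bounds on intersection free families in terms of their shadows go back to Frankl and F\"uredi~\cite{FF84,FF85}. We need a bound that has no arithmetic condition on $k-t$ and loses only a single exponential in $k$.

\subsection{Proof of Proposition~\ref{prop:shadow}}

All sets in this proof have size at most $k$. We write `$a$-thin' for `$(a,e^{O(k)})$-thin'. The following three observations will be composed a bounded number of times, so the implied constants are absolute. Note that a union of $k+1$ families that are $a$-thin is $a$-thin. Put $s=t-1$.

\medskip\noindent\textbf{(i) Splitting.}
\emph{Suppose that each member $x$ of a uniform family is assigned a subset $I(x)$, all of the same size. If the family of the sets $I(x)$ is $a$-thin, and each family $\{x\setminus I:I(x)=I\}$ is $a'$-thin, then the original family is $(a+a')$-thin.}

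Indeed, let $\phi$ and $\phi_I$ be the given maps, and send $x$ to $\phi(I)\cup\phi_I(x\setminus I)$, where $I=I(x)$. An image can be split into these two parts in at most $2^k$ ways.

\medskip\noindent\textbf{(ii) A prime distance.}
\emph{If $p\le j$ is prime and a $j$-uniform family has no two members at distance $p$, then it is $\min\{p,j-p+1\}$-thin.}

This is the argument of Frankl and Wilson~\cite{FW}. Suppose first that $j\le2p-1$. Write $g(z)=\prod_{i=1}^{p-1}(j-z-i)=\sum_{i<p}g_i\binom zi$, with integers $g_i$. Modulo $p$, the matrix $(g(|x\cap y|))_{x,y}$ is diagonal and nonsingular. Since $g(|x\cap y|)=\sum_{V\subset x\cap y,\,|V|<p}g_{|V|}$, this matrix factors through the inclusion matrix of the family against the sets of size less than $p$. So the inclusion matrix has independent rows. A nonzero term in a nonzero maximal minor gives an injection $\phi$ with $\phi(x)\subset x$ and $|\phi(x)|\le p-1$. If $j\ge2p$, apply (i), with $I(x)$ any subset of $x$ of size $j-2p+1$.

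\medskip\noindent\textbf{(iii) Passing to intersections.}
\emph{Let $j>s$, and suppose that every $j$-uniform $s$-free family is $(a,M)$-thin, where $M$ is an integer. Then $\cI_j(\cF)$ is $(a,9^kM)$-thin for every $s$-free family $\cF$.}

For each $I\in\cI_j(\cF)$, fix $x_I,y_I\in\cF$ with $x_I\cap y_I=I$. Colour the ground set red, blue and green uniformly at random. Keep $I$ if $I$ is green, $x_I\setminus I$ is red and $y_I\setminus I$ is blue; this has probability at least $9^{-k}$. If $I$ and $J$ are both kept, then $I\cap J=x_I\cap y_J$, so $|I\cap J|\ne s$. Thus every $\mathcal J\subset\cI_j(\cF)$ has an $s$-free subfamily of size at least $9^{-k}|\mathcal J|$. Hence at least $|\mathcal J|/(9^kM)$ sets of size at most $j-a$ are contained in members of $\mathcal J$. Hall's theorem now provides the required map.

\medskip\noindent\textbf{An odd forbidden distance.}
We claim that for $h\le3$ and primes $p_1,\dots,p_h$, every $s$-free family of uniformity $j=s+p_1+\dots+p_h$ is $\min\{t,p_1,\dots,p_h\}$-thin. For $h=1$ this is (ii). Let $h>1$. The members that are at distance $p_h$ from no other member form a $\min\{t,p_h\}$-thin family, by (ii). Every other member $x$ contains an intersection $I(x)$ of size $j-p_h$. By induction and (iii), these intersections form a $\min\{t,p_1,\dots,p_{h-1}\}$-thin family, and (i) with $a'=0$ proves the claim.

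By the three primes theorem, there is therefore $d_1=d_1(\theta)\ge0$ such that
\begin{equation}\label{eq:odd}
\text{for odd $d>0$, every $(s+d)$-uniform $s$-free family is $\min\{t,\theta d-d_1\}$-thin.}
\end{equation}

\noindent\textbf{An even forbidden distance.}
Consider an $(s+d)$-uniform $s$-free family, with $d>0$ even. If a member $x$ is at an odd distance less than $d$ from some member, let $j(x)$ be the least such distance, and let $I(x)$ be the intersection of $x$ with a member at that distance. Otherwise, put $j(x)=d$ and let $I(x)$ be any $s$-element subset of $x$. It suffices to treat the members with a fixed value $j(x)=j$.

Each family $\{x\setminus I:I(x)=I\}$ is $j$-uniform and has no odd distance less than $j$. If $j\ge6$, Bertrand's postulate gives an odd prime in $(j/3,2j/3]$. So by (ii), this family is $\max\{0,j/3-2\}$-thin. If $j<d$, then $d-j$ is odd, and the sets $I(x)$ form a $\min\{t,\theta(d-j)-d_1\}$-thin family by~\eqref{eq:odd} and (iii). If $j=d$, the same holds trivially. By (i), the members with $j(x)=j$ form a $\min\{t,\theta d-d_1-2\}$-thin family.

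We have shown that every $\ell$-uniform $s$-free family is $a(\ell)$-thin, with $d_0=d_1+2$. A last application of (iii) finishes the proof.\qed

\subsection{Consequences for codes}

Let $\cF\subset[q]^k$ be $(t-1)$-free. Counting the possible values of $\phi$ gives
\begin{equation}\label{eq:count}
|\cI_\ell(\cF)|\le e^{O(k)}q^{\ell-a(\ell)}\qquad(t\le\ell\le k),
\end{equation}
and the exponent $\ell-a(\ell)$ increases with $\ell$. Suppose that $t\le(\frac14-\epsilon)k$ and $k\ge k_0(\epsilon)$, and take $\theta=(1-\epsilon)/3$. Then
\begin{equation}\label{eq:at}
a(\ell)=t\qquad\text{for all }\ell\ge(1-2\epsilon)k.
\end{equation}

\begin{lem}\label{lem:kernel}
Let $\epsilon>0$, $k\ge k_0(\epsilon)$, $q\ge2$ and $1\le t\le(\frac14-\epsilon)k$. Let $\cF\subset[q]^k$ be $(t-1)$-free. Then the following hold, with implied constants depending only on $\epsilon$.
\begin{enumerate}[label=\textup{(\alph*)}]
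\item There are a set $X$ of $t$ rows and a subfamily $\cF_1$ of size at least $e^{-O(k)}|\cF|$ on which deleting the rows of $X$ is injective. In particular, $|\cF|\le e^{O(k)}q^{k-t}$.
\item If $|\cF|\ge e^{-\Lambda}q^{k-t}$ with $\Lambda\ge k+\log q$, then some set $P$ of $t$ edges has $|\cF(P)|\ge e^{-O(\Lambda)}q^{k-t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take the map $\phi$ given by Proposition~\ref{prop:shadow} with $\ell=k$. Keep one preimage of each value, and then keep those $x$ for which $\phi(x)$ has the most common set of rows. By~\eqref{eq:at}, we can choose $X$ outside this set.

(b) Take $X,\cF_1$ from (a), so that $|\cF_1|=\rho q^{k-t}$ with $\rho\ge e^{-O(\Lambda)}$. We will change a member of $\cF_1$ one block of rows at a time, and show that its entries in $X$ hardly change. Split $[k]\setminus X$ into $M=\lceil2/\epsilon\rceil$ blocks $Y_1,\dots,Y_M$ of size at most $\epsilon k$. Put $v=\lceil C_3\Lambda/\log q\rceil$, where $C_3=C_3(\epsilon)$ is large. If $v>\epsilon k$, then $q^k\le e^{O(\Lambda)}$ and there is nothing to prove. So assume that $v\le\epsilon k$.

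An \emph{$i$-fibre} is a maximal set of members that agree outside $X\cup Y_i$. Its members have distinct restrictions to $Y_i$. Call an $i$-fibre of $\cF_1$ \emph{bad} if two of its members are at distance at least $|Y_i|+v$. The intersection of these two members determines the fibre, and its size lies between $t$ and $k-|Y_i|-v$. By~\eqref{eq:count} and~\eqref{eq:at}, there are at most $e^{O(k)}q^{k-|Y_i|-v-t}$ bad $i$-fibres. So all bad fibres together have at most $e^{O(k)}q^{k-t-v}\le|\cF_1|/3$ members. Delete these members.

Next, as long as some nonempty $i$-fibre has fewer than $\rho q^{|Y_i|}/(3M)$ remaining members, delete them. There are at most $q^{k-t-|Y_i|}$ different $i$-fibres, so this removes at most $|\cF_1|/3$ further members. A nonempty family $\cF_2$ remains.

Fix $x^0\in\cF_2$. For $i=1,\dots,M$, choose $x^i\in\cF_2$ in the $i$-fibre of $x^{i-1}$ that agrees with $x^{i-1}$ in fewer than $v$ rows of $Y_i$. The last requirement excludes at most $2^kq^{|Y_i|-v}$ members, so there are at least $\rho q^{|Y_i|}/(6M)$ choices. Since the fibre is not bad, $x^i$ and $x^{i-1}$ differ in at most $2v$ rows of $X$. The entries in $Y_i$ are not changed after step $i$, so different sequences of choices have different endpoints $x^M$.

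We obtain at least $(\rho/(6M))^Mq^{k-t}$ members, each differing from $x^0$ in at most $2Mv$ rows of $X$. They have at most $2^kq^{2Mv}=e^{O(\Lambda)}$ different restrictions to $X$. Let $P$ be the most common one.
\end{proof}

When the forbidden intersection is $o(m)$, we can reduce the loss for families in $S_m$ to $e^{o(m)}$, by applying Lemma~\ref{lem:kernel} to a spread approximation. From here on, statements with $o(\cdot)$ or $O(\cdot)$ in their hypotheses concern sequences of instances. As they hold for every sequence, their conclusions are uniform over any collection of families that satisfies the hypotheses uniformly.

\begin{lem}\label{lem:fine}
Let $m\to\infty$ and $1\le u=o(m)$, and let $G\subset S_m$ be $(u-1)$-free with $|G|\ge m^{m-o(m)}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some sub-permutation space of $S_m$ of codimension $u$ has at least $e^{-o(m)}|G|$ elements that are contained in members of $G$.
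\item If $|G|\ge e^{-o(m)}(m-u)!$, then some set $P$ of $u$ edges has $|G(P)|\ge e^{-o(m)}(m-u)!$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k_1=\max\{5u,\lceil\sqrt m\rceil\}$ and start with $G'=G$. While $|G'|\ge|G|/2$, choose $U$ that maximizes $m^{|U|/2}|G'(U)|$ among the partial permutations using each of the first $k_1$ rows. Call $G'[U]$ the \emph{piece} of $U$, and remove it from $G'$. At the time of this choice $G'(U)$ is $\sqrt m$-spread, and
\[
m^{m-|U|/2}\ge m^{|U|/2}|G'(U)|\ge m^{-k_1}|G|/2,
\]
so $|U|=o(m)$. Hence there are only $e^{o(m)}$ possibilities for the set of rows of $U$. By pigeonholing, there is a family $\cK$ of chosen sets, all on the same $k$ rows, with $k_1\le k=o(m)$, whose pieces have equal sizes up to a factor of $2$ and have total size at least $e^{-o(m)}|G|$.

Let $U,U'\in\cK$. By Theorem~\ref{thm:spread}, their pieces contain permutations that disagree in all the other $m-k$ rows, and these permutations intersect in exactly $U\cap U'$. So $\cK$ is a $(u-1)$-free subset of $[m]^k$, and Lemma~\ref{lem:kernel} applies to it with $\epsilon=\frac1{20}$.

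(a) Lemma~\ref{lem:kernel}(a) gives a set $X$ of $u$ rows whose deletion is injective on an $e^{-o(m)}$ fraction of $\cK$. It is then also injective on the union of the corresponding pieces. Fixing the set $\sigma(X)$ costs a further factor $\binom mu=e^{o(m)}$.

(b) A piece has at most $(m-k)!$ members, so $|\cK|\ge e^{-o(m)}m^{k-u}$. By Lemma~\ref{lem:kernel} with $\Lambda=o(m)$, some $P$ of size $u$ has $|\cK(P)|\ge e^{-o(m)}m^{k-u}\ge e^{-o(m)}|\cK|$. As the pieces have comparable sizes, $|G(P)|\ge e^{-o(m)}|G|$.
\end{proof}

\section{Density Bump Inside a $t$-Umvirate}\label{sec:bump}

Throughout this section, $\epsilon>0$ is fixed, $n$ is large, and
\[
1\le t\le\Big(\frac14-\epsilon\Big)n,\qquad w=\Big\lceil\frac n{\sqrt{\log n}}\Big\rceil.
\]
Our goal is the following dichotomy.

\begin{prop}\label{prop:bump}
For every $\gamma>0$ there is $\gamma'>0$ for which the following is true when $n$ is large. Let $F\subset S_n$ be $(t-1)$-free, and suppose that $|F(Q)|\le e^{-\gamma n}(n-t)!$ for every set $Q$ of $t$ edges. Then $|F|\le e^{-\gamma'n}|N_P(F)|$ for every partial permutation $P$ of size $t$.
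\end{prop}

We split $F$ into clusters that are far from each other. Then we compare all the clusters with one random permutation, which can be close to only a bounded number of them.

\subsection{Splitting into clusters}

\begin{lem}\label{lem:separate}
Let $F\subset S_n$ be $(t-1)$-free, and let $P,Q$ be partial permutations of size $t$ with $|P\cap Q|\le t-w$. One can delete at most $e^{O(n)}n^{-w/4}(n-t)!$ members of $F$ so that all remaining $\sigma\supset P$ and $\tau\supset Q$ satisfy $|\sigma\cap\tau|<t+w$.
\end{lem}

\begin{proof}
Note that $n^{n-t}\le e^{O(n)}(n-t)!$. First delete every $\sigma\supset P$ with at least $w/4$ edges in $Q\setminus P$, and every $\tau\supset Q$ with at least $w/4$ edges in $P\setminus Q$. This removes at most $2^{n+1}n^{n-t-w/4}$ members.

Suppose that two remaining members $\sigma\supset P$ and $\tau\supset Q$ have $|\sigma\cap\tau|\ge t+w$. Put
\[
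I_0=\sigma\cap\tau\cap(P\cup Q),\qquad I=(\sigma\cap\tau)\setminus I_0,\qquad t'=t-|I_0|,\qquad\ell=|I|.
\]
Then $t'\ge w/2$ and $\ell\ge t'+w$. The code $F(I_0)$ is $(t'-1)$-free, and $I\in\cI_\ell(F(I_0))$. Given $I_0$ and $\ell$, inequality~\eqref{eq:count} with $\theta=0.3$ leaves at most $e^{O(n)}n^{\ell-w/4}$ possibilities for $I$. As $I$ is disjoint from $P$, at most $n^{n-t-\ell}$ permutations contain $P\cup I$. There are $e^{O(n)}$ choices of $I_0$ and $\ell$, so we can afford to delete all such $\sigma$.
\end{proof}

Since $n^{-w/4}\le e^{-n\sqrt{\log n}/4}$, the deleted part is negligible compared with any family of size $e^{-O(n)}(n-t)!$.

\begin{cor}\label{cor:near}
There is $\gamma_0=\gamma_0(\epsilon)>0$ such that if $F\subset S_n$ is $(t-1)$-free, $|P|=|Q|=t$ and $|F(P)|,|F(Q)|\ge e^{-\gamma_0n}(n-t)!$, then $|P\cap Q|>t-w$.
\end{cor}

\begin{proof}
Otherwise, perform the deletion of Lemma~\ref{lem:separate}; at least half of each of $F[P]$ and $F[Q]$ survives. Relabel the rows and the columns so that $Q$ is mapped to $P$, while the rows and columns unused by $P\cup Q$ stay fixed. This gives a bijection $\cU_Q\to\cU_P$ under which each permutation shares at least $n-3t$ edges with its image. For small $\gamma_0$, Lemma~\ref{lem:growth}(b), applied in $\cU_P$, yields surviving $\sigma\supset P$ and $\tau\supset Q$ such that $\sigma$ is within distance $\epsilon n$ of the image of $\tau$. Then $|\sigma\cap\tau|\ge n-3t-\epsilon n>t+w$, a contradiction.
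\end{proof}

\begin{lem}\label{lem:clusters}
Let $F\subset S_n$ be $(t-1)$-free with $|F|\ge e^{-O(n)}(n-t)!$, and put $u=\min\{t,\lceil n/(\log n)^{1/5}\rceil\}$. There are disjoint subfamilies $G_i\subset F$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_i|G_i|\ge e^{-o(n)}|F|$, and $|G_i|\ge e^{-O(n)}(n-t)!$ for every $i$;
\item all members of $G_i$ contain a common set $P_i$ of $t-u$ edges;
\item members of different subfamilies share fewer than $t+w$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
By repeated use of Lemma~\ref{lem:kernel}(b), partition at least half of $F$ into parts $F_j\subset\cU_{Q_j}$, with $|Q_j|=t$ and $|F_j|\ge e^{-O(n)}(n-t)!$. By Lemma~\ref{lem:kernel}(a), each part has an $e^{-O(n)}$ fraction of $F$, so there are $e^{O(n)}$ parts. Form a graph on the parts by joining $j$ and $j'$ if $|Q_j\cap Q_{j'}|>t-w$. Apply Lemma~\ref{lem:separate} to every non-adjacent pair. Each part retains at least half of its members, and we take the number retained as its weight.

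We now use the standard ball-growing procedure. Put $\kappa=n/(\log n)^{1/4}$. Pick a vertex, and let $h\ge0$ be minimal such that the ball of radius $h+1$ around it weighs at most $e^\kappa$ times as much as the ball of radius $h$. Since every vertex has an $e^{-O(n)}$ fraction of the total weight, $h=O((\log n)^{1/4})$. Declare the members of the smaller ball a cluster, remove the larger ball from the graph, and repeat. The clusters carry at least an $e^{-\kappa}$ fraction of the weight. Parts in different clusters are non-adjacent, which gives (c).

Every member of the cluster centred at $j$ misses at most $hw=O(n/(\log n)^{1/4})$ edges of $Q_j$, and so contains at least $t-u$ of them. Hence some $P_i\subset Q_j$ of size $t-u$ is contained in a fraction $\binom tu^{-1}=e^{-o(n)}$ of the members of the cluster. These members form $G_i$.
\end{proof}

\subsection{The core lemma}

Fix a partial permutation $P$ of size $t$. Define a probability measure $\nu$ on $S_n$ as follows. Choose a number in $\{0,\dots,t\}$ uniformly, and then choose a uniformly random permutation with exactly that many edges in $([n]\setminus R_P)\times([n]\setminus C_P)$. This measure is invariant under all relabellings of rows and columns that preserve $R_P$ and $C_P$.

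\begin{lem}\label{lem:couple}
Let $B$ be a family in a sub-permutation space $\Omega(R,C)$ of codimension $t$, and let $\pi\sim\nu$. With probability at least $\mu(B)/n^2$, some $\tau\in B$ satisfies
\begin{equation}\label{eq:close}
|\pi\cap\tau|\ge\frac n2-O(n^{2/3})\qquad\text{and}\qquad|\pi\cap\tau\cap Z_P|\ge\frac n4-O(n^{2/3}).
\end{equation}
\end{lem}

\begin{proof}
Put $\alpha=t/n\le\frac14$, $\bar\alpha=1-\alpha$, $x=|R\setminus R_P|/n$ and $y=|C\setminus C_P|/n$, so that $x,y\le\alpha$. The \emph{profile} of a set of edges lists its numbers of edges, divided by $n$, in the four boxes
\begin{gather*}
(R\cap R_P)\times(C\cap C_P),\qquad(R\cap R_P)\times(C\setminus C_P),\\
(R\setminus R_P)\times(C\cap C_P),\qquad(R\setminus R_P)\times(C\setminus C_P).
\end{gather*}
The profile of an element of $\Omega(R,C)$ has the form
\[
b=(\bar\alpha-x-y+h,\ y-h,\ x-h,\ h),\qquad0\le h\le\min\{x,y\}.
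\]
Fix a profile $b$ shared by at least $|B|/(t+1)$ members of $B$.

Condition on $\pi$ having $zn$ edges in $([n]\setminus R_P)\times([n]\setminus C_P)$. By symmetry, its expected profile is
\[
a=\Big(\frac{1-2\alpha+z}{\bar\alpha^2}(\bar\alpha-x)(\bar\alpha-y),\ \frac{\alpha-z}{\alpha\bar\alpha}(\bar\alpha-x)y,\ \frac{\alpha-z}{\alpha\bar\alpha}x(\bar\alpha-y),\ \frac z{\alpha^2}xy\Big).
\]
We claim that for some real $z\in[\alpha^2,\alpha]$,
\begin{equation}\label{eq:profile}
\frac14\le a_1\le b_1\qquad\text{and}\qquad\sum_{j=1}^4\min\{a_j,b_j\}\ge\frac12.
\end{equation}
In this interval $\bar\alpha^2\le1-2\alpha+z\le\bar\alpha$, so we always have $a_1\ge(1-2\alpha)^2\ge\frac14$.

\smallskip\noindent\textbf{Case 1: $h\le xy/\bar\alpha$.}
Take $z=\alpha^2$, which makes all four fractions in $a$ equal to $1$. Then
\[
b_1-a_1\ge\alpha(\bar\alpha-x-y)-xy\ge\alpha(1-4\alpha)\ge0.
\]
Also $b_2\ge y(\bar\alpha-x)/\bar\alpha\ge a_2$, and likewise $b_3\ge a_3$. So the sum in~\eqref{eq:profile} is at least $a_1+a_2+a_3=\bar\alpha^2-xy\ge1-2\alpha\ge\frac12$.

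\smallskip\noindent\textbf{Case 2: $h>xy/\bar\alpha$.}
Here $x,y>0$, and we take $z=\min\{\alpha,h\alpha^2/(xy)\}$. Then $a_4\le b_4$ and $a_1\le\bar\alpha-x-y+xy/\bar\alpha\le b_1$. If $z=\alpha$, then $a_2=a_3=0$. Otherwise $h=zxy/\alpha^2\le zy/\alpha$, so $b_2\ge y(\alpha-z)/\alpha\ge a_2$, and likewise $b_3\ge a_3$. Thus the sum in~\eqref{eq:profile} equals $\sum_ja_j$. This is at least $\frac12$, because every permutation has at least $n-2t$ edges in $R\times C$.

\smallskip
This proves the claim. Round $zn$ to an integer; this changes each $a_j$ by at most $1/n$. The conditioned $\pi$ is obtained from a fixed permutation by independent uniform relabellings of $R_P$, $C_P$ and their complements. By~\eqref{eq:code} and McDiarmid's inequality, with probability at least $\frac12$ each entry of its profile is within $n^{-1/3}$ of its mean.

In that event, keep as many edges of $\pi$ in the $j$th box as possible, but at most $b_jn$. The resulting partial permutation extends to an element $\tau\in\Omega(R,C)$ of profile $b$, since the numbers of unused rows and columns of each kind match the numbers of missing edges. By~\eqref{eq:profile}, $\tau$ satisfies~\eqref{eq:close}. So such a $\tau$ exists with $\nu$-probability at least $1/(2t+2)$.

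Finally, apply to both $\pi$ and $\tau$ a uniformly random relabelling that preserves $R_P,C_P,R$ and $C$. This preserves $\nu$ and~\eqref{eq:close}. It also makes $\tau$ uniform among the bijections of profile $b$, so that $\tau\in B$ with probability at least $\mu(B)/(t+1)$. As $2(t+1)^2\le n^2$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bump}}

Put $\beta=|F|/(n-t)!$ and $\lambda=|N_P(F)|/(n-t)!$. If the proposition fails for some $\gamma$, then there is a sequence of instances with $n\to\infty$, $\beta>0$ and
\begin{equation}\label{eq:contra}
\lambda\le e^{o(n)}\beta.
\end{equation}

\noindent\textbf{Step 1: $\beta\ge e^{-O(n)}$.}
Take the set $X$ and the subfamily given by Lemma~\ref{lem:kernel}(a). Every permutation has at least $n-3t$ edges in $Z_P$ outside the rows of $X$. Losing a further factor $2^n$, we find a set $D\subset[n]\setminus X$ of $n-3t$ rows and a subfamily $F_1$, all of whose edges in these rows lie in $Z_P$. The projection of $F_1\subset[n]^n$ to $[n]\setminus X$ has density at least $e^{-O(n)}\beta$, and hence so does its projection to $D$.

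We have $(t+1)/|D|\le1-\epsilon$. By Shearer's inequality, the projection of $F_1$ to some $J\subset D$ of size $t+1$ has density at least $e^{-O(n)}\beta^{1-\epsilon}$. Each element of this projection is contained in a uniformly random $\pi\in\cU_P$ with probability at least $n^{-t-1}$. These events are disjoint, and each implies $\pi\in N_P(F)$. So $\lambda\ge e^{-O(n)}\beta^{1-\epsilon}$, and~\eqref{eq:contra} gives $\beta\ge e^{-O(n)}$.

\medskip\noindent\textbf{Step 2: Each cluster expands.}
Take $u,G_i,P_i$ from Lemma~\ref{lem:clusters}. Each $G_i(P_i)$ is a $(u-1)$-free family of size $m^{m-o(m)}$ in a copy of $S_m$, where $m=n-t+u$. Lemma~\ref{lem:fine}(a) gives a family $B_i$, in a sub-permutation space of $S_n$ of codimension $t$, whose members are contained in members of $G_i$. Writing $\mu_i=\mu(B_i)$, we have
\begin{equation}\label{eq:sum}
\sum_i\mu_i\ge e^{-o(n)}\beta\qquad\text{and}\qquad|G_i|\ge\mu_i(n-t)!.
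\end{equation}
Put $M=\lceil40/\epsilon\rceil$. By Lemma~\ref{lem:growth}(a), the elements of the space of $B_i$ within distance $\epsilon n/10$ of $B_i$ have density at least $\mu_i^{1-1/M}$. Let $W_i$ be the set of $\pi\in S_n$ for which some $\sigma\in G_i$ satisfies
\[
|\pi\cap\sigma|\ge\Big(\frac12-\frac\epsilon5\Big)n\qquad\text{and}\qquad|\pi\cap\sigma\cap Z_P|\ge t+1.
\]
Applying Lemma~\ref{lem:couple} to the above neighbourhood of $B_i$, we get $\nu(W_i)\ge\mu_i^{1-1/M}/n^2$.

\medskip\noindent\textbf{Step 3: Summing over the clusters.}
We argue as in the Johnson bound. Suppose that $\pi$ lies in $h$ of the sets $W_i$. Then $\pi$ has $h$ subsets of size at least $(\frac12-\frac\epsilon5)n$. By Lemma~\ref{lem:clusters}(c), any two of them share fewer than $t+w\le(\frac14-\frac\epsilon2)n$ edges. The Cauchy--Schwarz inequality gives
\[
h^2\Big(\frac12-\frac\epsilon5\Big)^2\le h+h^2\Big(\frac14-\frac\epsilon2\Big),
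\]
so $h\le4/\epsilon$.

Next, draw $\pi\sim\nu$ and extend $P\cup(\pi\cap Z_P)$ to a permutation $\pi'$ uniformly at random. By the invariance of $\nu$, the permutation $\pi'$ is uniform in $\cU_P$. If $\pi\in\bigcup_iW_i$, then $\pi'\in N_P(F)$. Hence $\nu(\bigcup_iW_i)\le\lambda$. Together with~\eqref{eq:contra} and~\eqref{eq:sum}, this yields
\[
\sum_i\mu_i^{1-1/M}\le\frac{4n^2}\epsilon\lambda\le e^{o(n)}\sum_i\mu_i.
\]
So $\mu_i\ge e^{-o(n)}$ for some $i$, and then $|G_i|\ge e^{-o(n)}(n-t)!$. By Lemma~\ref{lem:fine}(b), we can add $u$ edges to $P_i$ to obtain a set $Q$ of $t$ edges with $|F(Q)|\ge e^{-o(n)}(n-t)!$. This contradicts the hypothesis on $F$.\qed

\section{Proof of the Single-Family Theorem}\label{sec:single}

\subsection{Proof of Theorem~\ref{thm:single}}

The second assertion implies the first, so assume that $|F|>(1-\zeta_t)(n-t)!$. Take $\delta,c$ from Proposition~\ref{prop:global}, applied with $1$ in place of $\epsilon$ and with $K=40$. Put $\xi=\frac1{10}\min\{\delta,c,\frac1{10}\}$ and $\gamma=\min\{\xi,\gamma_0\}$, where $\gamma_0$ comes from Corollary~\ref{cor:near}. Take $\gamma'$ from Proposition~\ref{prop:bump}.

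\medskip\noindent\textbf{Step 1: Removing dense pieces.}
Start with $F'=F$. As long as some set $Q$ of $t$ edges has $|F'(Q)|>e^{-\gamma n}(n-t)!$, choose $U$ disjoint from $Q$ that maximizes $(n/20)^{|U|}|F'(Q\cup U)|$. Record $V=Q\cup U$ and $A_V=F'(V)$, and remove $F'[V]$ from $F'$. By~\eqref{eq:restrict}, $A_V$ is $(n/20)$-spread and $1\ge\mu(A_V)\ge e^{|U|-\gamma n}$. In particular, $|U|\le\gamma n$.

Let $F_0$ be the final family $F'$, and put $F_1=F\setminus F_0$. Proposition~\ref{prop:bump} applies to every subfamily of $F_0$. In particular, $|F_0|\le e^{-\gamma'n}(n-t)!$, so $|F_1|\ge0.8(n-t)!$.

\medskip\noindent\textbf{Step 2: $F_1$ is $t$-intersecting.}
It suffices to show that any two recorded sets $V,V'$ share at least $t$ edges. Suppose that $s=t-1-|V\cap V'|\ge0$. Apply Corollary~\ref{cor:near} to the sets $Q,Q'$ from which $V,V'$ arose. As $w\le\xi n$, we get $s\le\xi n$ and $|V\setminus V'|,|V'\setminus V|\le2\xi n$.

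Discard the members of $A_V$ that meet $V'\setminus V$, and the members of $A_{V'}$ that meet $V\setminus V'$. By spreadness, each family loses a fraction of at most $40\xi\le\frac12$. Delete the rows and columns of $V\cap V'$, and put $m=n-|V\cap V'|\ge3n/4$. The two remaining families lie in sub-permutation spaces of $S_m$ of codimension at most $2\xi n\le\delta m$. They are $40$-global, and the product of their densities is at least $\frac14e^{-2\gamma n}\ge3^{-m}$. Since $s\le cm$, Proposition~\ref{prop:global} gives members of them that share exactly $s$ edges. The corresponding members of $F$ share exactly $t-1$ edges, a contradiction.

\medskip\noindent\textbf{Step 3: Conclusion.}
By Theorem~\ref{thm:tint}, $F_1\subset\cU_P$ for some $P$ of size $t$. Thus $E=F\setminus\cU_P$ is contained in $F_0$. By Proposition~\ref{prop:bump} and Lemma~\ref{lem:loss}(b),
\[
|E|\le e^{-\gamma'n}|N_P(E)|\le3e^{-\gamma'n}|L_P(E)|\le\tfrac12|L_P(E)|.
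\]
As $L_P(E)$ is disjoint from $F$, we get $|F|\le(n-t)!-\frac12|L_P(E)|$. If $E$ were nonempty, Lemma~\ref{lem:loss}(a) would give $|F|<(1-\zeta_t)(n-t)!$. Hence $F\subset\cU_P$.\qed

\subsection{Proof of Proposition~\ref{prop:example}}

We remove a very small part of one $t$-umvirate and add a larger part of another. Partition $[n]$ into sets $T_1,T_2,R$ of sizes $t,t,n-2t$. Put $a=\min\{t,n-2t\}$ and $u=\lceil2n/\log n\rceil$, and fix $T'\subset T_1$ and $R'\subset R$ of size $a$. Define two families.
\begin{itemize}[leftmargin=*]
\item $F_1$ consists of the permutations that fix $T_1$ pointwise and have fewer than $u$ fixed points in $T_2$.
\item $F_2$ consists of the permutations that fix $T_2$ pointwise, exchange the sets $T'$ and $R'$, and have at most one fixed point in $T_1\setminus T'$.
\end{itemize}
Each of these families is $t$-intersecting. A member of $F_1$ and a member of $F_2$ agree on at most one point of $T_1$, on at most $u-1$ points of $T_2$, and on no point of $R'$. So they agree on at most
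\[
u+|R\setminus R'|=u+\max\{0,n-3t\}<t-1
\]
points, where we used $4t-n\ge4n/\log n$. Hence $F_1$ and $F_2$ are disjoint, and their union is $(t-1)$-free.

Since $t\le n-t$, we have
\[
|F_1|\ge(n-t)!-\binom tu(n-t-u)!\ge\Big(1-\frac1{u!}\Big)(n-t)!,
\]
while
\[
|F_2|\ge\tfrac13\,a!^2\,(n-t-2a)!\ge3^{-n}(n-t)!.
\]
As $u!=e^{(2+o(1))n}>3^n$, we conclude that $|F_1\cup F_2|>(n-t)!$.\qed

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).

\bibitem{Bre} L.~M.~Br\'egman, Some properties of nonnegative matrices and their permanents, \emph{Soviet Math. Dokl.} 14 (1973).

\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986).

\bibitem{Ell} D.~Ellis, Forbidding just one intersection, for permutations, \emph{J. Combin. Theory Ser. A} 126 (2014).

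\bibitem{EFP} D.~Ellis, E.~Friedgut and H.~Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{EL} D.~Ellis and N.~Lifshitz, Approximation by juntas in the symmetric group, and forbidden intersection problems, \emph{Duke Math. J.} 171 (2022).

\bibitem{FF84} P.~Frankl and Z.~F\"uredi, On hypergraphs without two edges intersecting in a given number of vertices, \emph{J. Combin. Theory Ser. A} 36 (1984).

\bibitem{FF85} P.~Frankl and Z.~F\"uredi, Forbidding just one intersection, \emph{J. Combin. Theory Ser. A} 39 (1985).

\bibitem{FR} P.~Frankl and V.~R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} 300 (1987).

\bibitem{FW} P.~Frankl and R.~M.~Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} 1 (1981).

\bibitem{INST} E.~Iarovikova, F.~Noskov, G.~Sokolov and N.~Terekhov, Forbidding just one intersection for short integer sequences, arXiv:2512.17544.

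\bibitem{KL} P.~Keevash and E.~Long, Frankl--R\"odl type theorems for codes and permutations, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{KKLS} N.~Keller, A.~Kupavskii, N.~Lifshitz and O.~Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.

\bibitem{KLMS} N.~Keller, N.~Lifshitz, D.~Minzer and O.~Sheinfeld, On $t$-intersecting families of permutations, \emph{Adv. Math.} 445 (2024).

\bibitem{KLS} N.~Keller, N.~Lifshitz and O.~Sheinfeld, The forbidden cross intersection problem for permutations, arXiv:2512.11372.

\bibitem{KLiS} E.~Kelman, N.~Lindzey and O.~Sheinfeld, Forbidden intersection theorems for matrix spaces, arXiv:2606.12380.

\bibitem{Kup} A.~Kupavskii, An almost complete $t$-intersection theorem for permutations, arXiv:2405.07843.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024).

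\bibitem{MMS} K.~Matom\"aki, J.~Maynard and X.~Shao, Vinogradov's theorem with almost equal summands, \emph{Proc. Lond. Math. Soc.} 115 (2017).

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.

\bibitem{Sae} P.~Saengrungkongka, Extremal $t$-intersecting families of permutations for large $t$, arXiv:2605.26051.

\bibitem{Tao} T.~Tao, The sunflower lemma via Shannon entropy, blog post, 2020.

\end{thebibliography}

\end{document}
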